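\documentclass[twocolumn,letter]{jpsj2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Fixed points of the Wilson-like renormalization group for the critical XXZ chain at arbitrary cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{
We prove that the Wilson-like real-space renormalization group (RG) for the XXZ chain, without truncation, converges for every cutoff $\Lambda>1$ and every anisotropy $0\le\Delta\le1$. Even and odd lengths give two distinct fixed points, which the RG step exchanges. Both have a discrete spectrum and a gap, above a unique ground state and a doublet respectively. The number of levels below $E$ grows as $E^{\ln2/\ln\Lambda}$, so the full conformal tower is not reproduced at any fixed cutoff. The proof combines self-duality, correlation inequalities and the Lee-Yang theorem, and needs no small parameter.
}

\kword{real-space renormalization group, spin chain, cutoff, fixed point, Ashkin-Teller model, Lee-Yang theorem}

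\maketitle

Wilson's numerical renormalization group (NRG) rests on the expectation that the rescaled levels of a chain with geometrically decreasing couplings settle down as sites are added.\cite{wilson,KWW} In an impurity problem, only one end of this chain is interacting. Okunishi applied the same iteration to the XXZ chain, where every bond is interacting.\cite{okunishi} For cutoffs $\Lambda$ between 1.02 and 1.05, he found numerically a fixed point whose lowest levels are close to the conformal tower of the open chain. The dependence on $\Lambda$ was left open.

Such chains have since been studied from several sides. The free-fermion case is well understood.\cite{ON,stampach} Under the name of rainbow chains, they have been treated by strong-disorder RG for large $\Lambda$ and by field theory in curved space for $\Lambda$ near 1,\cite{rainbow} and they have been combined with NRG to extract conformal spectra.\cite{szabo} For the interacting chain, however, we know of no proof that the fixed point exists, or that the rescaled gap stays open. The difficulty is that the added bond has strength 1, whereas the expected level spacing is of order $\ln\Lambda$. For the cutoffs used in practice, one RG step is thus a large perturbation.

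In this paper, we establish the fixed point for all $\Lambda>1$ in the whole range $0\le\Delta\le1$ of ref.~\citen{okunishi}. After stating the result and recalling the XY case, we bound the partition function uniformly in the length. Convergence and the structure of the spectrum are then derived from this bound.

We number the spins from the one added last, which reverses the order of ref.~\citen{okunishi}. The Hamiltonian is
\begin{align}
H_N&=\sum_{j=1}^{N-1}\Lambda^{j-1}h_{j,j+1},\\
h_{j,j+1}&=S^x_jS^x_{j+1}+S^y_jS^y_{j+1}+\Delta S^z_jS^z_{j+1}.
\end{align}
Let $E_N$ be its ground-state energy. Let $0=e_0(N)\le e_1(N)\le\cdots$ be the eigenvalues of $\omega_N=H_N-E_N$, counted with multiplicity, and let $M$ be the total $S^z$. The RG step acts on the pair formed by $\omega_N$ and the edge spin $\vec S=\vec S_1$. It attaches a new spin $\vec s$, which becomes the edge spin, and replaces $\omega$ by
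\begin{equation}
\Lambda\omega+s^xS^x+s^yS^y+\Delta s^zS^z-\epsilon .
\label{step}
\end{equation}
Here $\epsilon$ puts the lowest eigenvalue at zero. No states are discarded.

\medskip
\noindent{\bf Theorem.} {\it Let $\Lambda>1$ and $0\le\Delta\le1$.

(a) The limits $e_i^+=\lim_ne_i(2n)$ and $e_i^-=\lim_ne_i(2n+1)$ exist for every $i$, and $e_i^\pm\to\infty$ as $i\to\infty$. In suitable orthonormal bases, all matrix elements of $\omega_N$ and $\vec S_1$ converge along even $N$ and along odd $N$. The step (\ref{step}) maps each limit to the other, up to unitary equivalence.

(b) The lowest levels satisfy
\begin{equation}
0=e_0^+<e_1^+=e_2^+,\quad 0=e_0^-=e_1^-<\tfrac{\Lambda}{2}e_1^+\le e_2^- .
\end{equation}
In particular, the cycle has period exactly two. For even $N$, the gap $e_1(N)$ is attained at $M=\pm1$ and is nonincreasing in $N$.

(c) There are nondecreasing functions $\varphi_\pm:(0,\infty)\to(0,\infty)$ with $\varphi_\mp(2x)=\Lambda\varphi_\pm(x)$ and
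\begin{equation}
|e_i^\pm-\varphi_\pm(i)|\le\frac1{\Lambda-1}\qquad(i\ge1).
\label{growth}
\end{equation}
Hence, for $E\ge1$, the number of levels below $E$ lies between two positive multiples of $E^{\ln2/\ln\Lambda}$.}
\medskip

Below, $q=\Lambda^2$. The letters $C$ and $c$ denote positive constants that depend only on $\Lambda$ and $\Delta$.

-{\it XY model $(\Delta=0)$}- In this case the Jordan-Wigner transformation reduces $H_N$ to a tridiagonal matrix with off-diagonal elements $\Lambda^{j-1}/2$. Its even and odd limits are Wilson's free fixed points,\cite{wilson} and the associated polynomials have limits given by $q$-analogues of the cosine and sine.\cite{stampach} We claim nothing new here. The route is closed for $\Delta>0$, where there is no one-particle spectrum.

-{\it XXZ model}- Let $X_j,Y_j$ be Pauli matrices, and put $a_j=X_jX_{j+1}$ and $b_j=Y_jY_{j+1}$. After the even spins are rotated by $\pi$ about the $z$ axis,
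\begin{equation}
h_{j,j+1}=-V(a_j,b_j),\quad V(x,y)=\tfrac14(x+y+\Delta xy).
\end{equation}
For $N=2n$ we use the known equivalence with the Ashkin-Teller chain.\cite{AT} The operators
\begin{equation}
\tau_k=X_1\cdots X_{2k-1},\quad \sigma_k=Y_{2k}\cdots Y_{2n}\quad(1\le k\le n)
\end{equation}
commute. Among them, $\tau_k^x=b_{2k-1}$ flips only $\tau_k$, and $\sigma_k^x=a_{2k-1}$ flips only $\sigma_k$. Since $\tau_k\tau_{k+1}=a_{2k}$ and $\sigma_k\sigma_{k+1}=b_{2k}$,
\begin{align}
H_{2n}=&-\sum_{k=1}^nq^{k-1}V(\sigma^x_k,\tau^x_k)\nonumber\\
&-\Lambda\sum_{k=1}^{n-1}q^{k-1}V(\sigma_k\sigma_{k+1},\tau_k\tau_{k+1}).
\label{at}
\end{align}
By the Perron-Frobenius theorem, the ground state $\Omega$ is unique and is positive in the $(\sigma,\tau)$ basis.

The Fourier transform of this basis diagonalizes the dual spins $\tilde\sigma_k=\sigma_1^x\cdots\sigma_k^x$ and $\tilde\tau_k=\tau_1^x\cdots\tau_k^x$, where $\tilde\sigma_0=\tilde\tau_0=1$. In these variables, $H_{2n}$ is $\Lambda$ times a chain of the same form (\ref{at}) on the sites $0,\dots,n$, without the flip terms at $0$ and $n$. Duality therefore only rescales time and changes the boundary condition.

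In either basis, the Trotter formula represents $K=e^{-TH_{2n}}$ by a classical model on a rectangle of the square lattice. We call the world line of site $l$ {\it line $l$}, and the slices $t=0,T$ the {\it sides}. An edge has weight $w_0$, $w_1$ or $w_2$ when zero, one or both spin components differ across it. For a time-like edge, which comes from $\exp[4tV(\sigma^x,\tau^x)]$, we have
\[
2w_{0,2}=e^{t\Delta}\cosh2t\pm e^{-t\Delta},\quad 2w_1=e^{t\Delta}\sinh2t .
\]
For $0\le\Delta\le1$, both kinds of edges satisfy $w_1\ge w_2$ and $w_0w_2\ge w_1^2$. Equivalently, each weight is proportional to $\exp[J(\sigma\sigma'+\tau\tau')+U\sigma\sigma'\tau\tau']$ with $J\ge U\ge0$. We apply the following two standard facts to symmetric Trotter approximants, and then take the limit.

(G) If $F,F'$ are polynomials in the spins with nonnegative coefficients, then $\langle F\rangle\ge0$ and $\langle FF'\rangle\ge\langle F\rangle\langle F'\rangle$.\cite{GKS} Thus $\langle F\rangle$ does not decrease when couplings are raised, spins are identified, or spins are fixed to $+$. Also, if some spins are fixed to arbitrary values, $|\langle\tau_x\rangle|$ is at most its value when they are fixed to $+$.

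(C) Expand each edge weight as
\[
w_2+(w_1-w_2)(\delta_{\sigma\sigma'}+\delta_{\tau\tau'})+(w_0-2w_1+w_2)\delta_{\sigma\sigma'}\delta_{\tau\tau'} .
\]
This defines random $\sigma$-clusters and $\tau$-clusters, which carry independent fair signs. Since $w_0w_2\ge w_1^2$, the cluster measure satisfies the FKG inequality.\cite{PV} Hence identifying vertices does not lower the probability of an increasing event.

Write $|g\rangle$ for the constant configuration with value $g=(g_\sigma,g_\tau)$, and $|\pm\rangle$ for $g=(\pm,\pm)$. Let $|f\rangle$ be the uniform superposition of all configurations, which describes a free side. Duality exchanges the roles of $|+\rangle$ and $|f\rangle$. Our central quantity is
\begin{equation}
u=u_n(T)=\langle+|K\tilde\tau_n|+\rangle/\langle+|K|+\rangle .
\end{equation}
It is the $\tilde\tau$ correlation between the rigid lines $0$ and $n$ of the dual rectangle with free sides.

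Contract each side of the original rectangle to a vertex. Let $p$ be the probability that a $\tau$-cluster joins the two vertices, and $p'\le p$ the probability that clusters of both kinds do. By (C),
\begin{equation}
\langle+|K|g\rangle\propto1+p(g_\sigma+g_\tau)+p'g_\sigma g_\tau .
\label{kg}
\end{equation}
Since $\tilde\tau_n$ flips every $\tau_k$, this gives
\begin{equation}
1-u=\frac{2p+2p'}{1+2p+p'}\le4p .
\label{up}
\end{equation}

-{\it Partition function}- We first show that $u$ controls the entire spectrum. Put $\Theta_N(\beta)={\rm Tr}\,e^{-\beta\omega_N}$.

\medskip
\noindent{\bf Lemma 1.} $\Theta_{2n}(2T)\le u_n(T)^{-3}$.
\medskip

{\it Proof.} Let $|{\rm w}\rangle=\sum_g|g\rangle$. We begin by proving
\begin{equation}
R\equiv\frac{\langle {\rm w}|K|{\rm w}\rangle\langle f|K|f\rangle}{\langle {\rm w}|K|f\rangle^2}\le\frac1u .
\label{cross}
\end{equation}
In the dual rectangle, call a vertex {\it plus} if its spin is $(+,+)$. Let $\Gamma$ be the event that a path of plus vertices joins line $0$ to line $n$. Condition on the connected plus set containing line $0$, and on all the products $\pi=\tilde\sigma\tilde\tau$. Then $\tilde\tau$ is an Ising ferromagnet with couplings $J(1+\pi\pi')$. A neighbour of the plus set either has $\pi=-1$ and is decoupled from it, or has $\tilde\tau=-1$. Outside $\Gamma$, the conditional mean of $\tilde\tau_n$ is therefore nonpositive. Hence $\Gamma$ has probability at least $u$. The same holds under the measure $P$ conditioned on line $n$ being plus, because $\Gamma$ implies this condition.

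Let $A$ and $B$ be the events that the sides $t=0$ and $t=T$ are entirely plus. In the dual basis, $|f\rangle$ is the plus configuration, and $|{\rm w}\rangle$ is uniform on the configurations with site $n$ plus. Thus $R=P(B|A)/P(B)$.

Explore the set of non-plus vertices joined to the side $t=0$ by non-plus paths. On $\Gamma$, planarity prevents this set from reaching the other side. Condition on any value of the set that does not reach it. The remaining spins are then distributed as if the set, its neighbours and the side $t=0$ were all plus. By (G), the conditional probability of $B$ is at least $P(B|A)$. Therefore $P(B)\ge uP(B|A)$, which is eq.~(\ref{cross}).

Now return to the original basis. Let $K_0$ be the part of the cluster expansion of $K$ in which no cluster joins the two sides. The ratio ${\rm Tr}(K_0K)/{\rm Tr}K^2$ is the probability of this decreasing event in one half of a cylinder. Identifying all vertices on both sides can only lower it, so
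\begin{equation}
\frac{{\rm Tr}(K_0K)}{{\rm Tr}K^2}\ge\frac{\langle+|K_0|+\rangle}{\langle+|K|+\rangle}=\frac{\langle+|K|-\rangle}{\langle+|K|+\rangle}\ge u^2 .
\label{cyl}
\end{equation}
The last ratio is the dual expectation $\langle\tilde\sigma_n\tilde\tau_n\rangle$, to which we applied (G).

The operator $K_0$ is a positive combination of terms $|\chi\rangle\langle\chi'|$. Each of the functions $\chi,\chi'$ is a product of Kronecker deltas between spins on one side. By (G), the ratio
\[
\frac{\langle\chi'|K|\chi\rangle\langle f|K|f\rangle}{\langle\chi'|K|f\rangle\langle f|K|\chi\rangle}
\]
does not decrease when deltas are added to $\chi$ or $\chi'$. It is thus at most $R$. Summing over the terms gives
\[
{\rm Tr}(K_0K)\le R\frac{\langle f|KK_0K|f\rangle}{\langle f|K|f\rangle}\le R\frac{\langle f|K^3|f\rangle}{\langle f|K|f\rangle}\le R\|K\|^2 .
\]
Together with eqs.~(\ref{cross}) and (\ref{cyl}), this proves the lemma. $\square$

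-{\it Lee-Yang bound}- The probability $p$ refers to contracted sides, which favor order. We next bound it by correlations with free sides,
\begin{equation}
G_{jk}(T)=\langle f|\tau_jK\tau_k|f\rangle/\langle f|K|f\rangle .
\end{equation}
The bound plays the part of the Simon-Lieb inequality for the Ising model.\cite{SL} The idea of deriving correlation inequalities from Lee-Yang zeros is due to Newman.\cite{newman} These zeros have recently been used to prove gaps in a nonzero magnetic field;\cite{LYgap,wei} our chain has no field.

\medskip
\noindent{\bf Lemma 2.} $1-u_n(T)\le C\sum_{j,k=1}^nj^2k^2G_{jk}(T)$.
\medskip

{\it Proof.} We work in the $S^z$ basis. A vector $\Psi$ defines the polynomial $\Psi(z)=\sum_I\Psi_Iz^I$, where $I$ is the set of up spins and $z^I=\prod_{j\in I}z_j$. For real $z$ this equals $\langle z|\Psi\rangle$, with $|z\rangle=\bigotimes_j(|{\downarrow}\rangle+z_j|{\uparrow}\rangle)$. Call a homogeneous polynomial {\it stable} if it has no zero with all variables in the open right half-plane. By homogeneity, the upper half-plane gives the same notion.

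The operator $K$ preserves stability, also in the presence of spectator variables of degree one. This is the Lee-Yang theorem of Suzuki and Fisher,\cite{SF} and it can be checked as follows. By Theorem 1.1 of ref.~\citen{BB}, it suffices that one gate $e^{-2th}$ maps $(z_1+z_1')(z_2+z_2')$ to a stable polynomial. The image is proportional to
\begin{align*}
z_1z_2+z_1'z_2'&+e^{t\Delta}\cosh t\,(z_1z_2'+z_2z_1')\\
&+e^{t\Delta}\sinh t\,(z_1z_1'+z_2z_2').
\end{align*}
The eigenvalues of this form are proportional to $1\pm e^{t(\Delta+1)}$ and $-1\pm e^{t(\Delta-1)}$. Exactly one of them is positive, and a quadratic form with nonnegative coefficients and this property is stable.\cite{COSW}

Let $\Psi_0$ and $\Psi_1$ be nonzero nonnegative vectors with $M=0$ and $M=1$. Call the pair {\it admissible} if $\Psi_1(z)+y\Psi_0(z)$ is stable. Then $K$ preserves admissibility. For an admissible pair, $\Psi_1/\Psi_0$ has nonnegative imaginary part on the upper half-planes. It is therefore nondecreasing in each $z_j>0$.

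Up to normalization, $|f\rangle$ is the product of the dimers $|d\rangle=|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle$ on the bonds $(2k-1,2k)$. Replace the $k$th dimer by $k^2|{\uparrow\uparrow}\rangle$ and sum over $k$ to define $|f_1\rangle$. We claim that an admissible pair with $\langle f|\Psi_0\rangle>0$ obeys
\begin{equation}
\frac{\Psi_1(z)}{\Psi_0(z)}\le\frac{\langle f_1|\Psi_1\rangle}{\langle f|\Psi_0\rangle}\quad\text{if }0<z_{2k-1},z_{2k}\le k^2 .
\label{key}
\end{equation}
By monotonicity, we may take $z_{2k-1}=z_{2k}=k^2$.

To prove the claim, substitute $z_{2k-1}=z_{2k}=k^2x_k$ in $\Psi_0$ and $\Psi_1$. Then replace $(1,x_k,x_k^2)$ by $(t,1,t)$ for every $k$, and call the results $\hat\Psi_0(t)$ and $\hat\Psi_1(t)$. The function $\phi=\hat\Psi_1/\hat\Psi_0$ is odd, and eq.~(\ref{key}) reads $\phi(1)\le\phi'(0)$.

Suppose that $c_0+c_1x+c_2x^2$ has no zero in ${\rm Re}\,x>0$. By the Grace-Walsh-Szeg\H{o} theorem,\cite{BB} $c_0+c_1(x+x')/2+c_2xx'$ has no zero with $x$ and $x'$ in that half-plane. For ${\rm Re}\,t>0$ we can choose $x'=1/x$ and $x+x'=2/t$, which gives $tc_0+c_1+tc_2\ne0$. Applying this to each $k$ in turn, we find $\hat\Psi_1(t)+y\hat\Psi_0(t)\ne0$ for ${\rm Re}\,t>0$ and ${\rm Re}\,y>0$. Hence ${\rm Re}\,\phi\ge0$ in the right half-plane. By Foster's theorem,\cite{foster} a real odd rational function with this property and no pole at $0$ has the form
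\[
\phi(t)=\alpha_0t+\sum_i\frac{\alpha_it}{t^2+t_i^2},\qquad\alpha_i\ge0,\quad t_i>0 .
\]
So $\phi(1)\le\phi'(0)$, as claimed.

Let $\Pi_M$ project onto magnetization $M$, and let $z$ and $z'$ both lie in the range of eq.~(\ref{key}). The pair $(\Pi_0|z'\rangle,\Pi_1|z'\rangle)$ is admissible, because elementary symmetric polynomials are stable. The pair $(f,f_1)$ is admissible, because $f_1(z)/f(z)=\sum_kk^2/(z_{2k-1}^{-1}+z_{2k}^{-1})$. Applying eq.~(\ref{key}) to their images under $K$ yields
\begin{equation}
\frac{\langle z|K\Pi_1|z'\rangle}{\langle z|K\Pi_0|z'\rangle}\le\frac{\langle f_1|K|z'\rangle}{\langle f|K|z'\rangle}\le\frac{\langle f_1|K|f_1\rangle}{\langle f|K|f\rangle}\equiv\Phi .
\label{twice}
\end{equation}
Since $\tau_k$ turns the $k$th dimer of $|f\rangle$ into $|{\uparrow\uparrow}\rangle+|{\downarrow\downarrow}\rangle$, we have $2\Phi=\sum j^2k^2G_{jk}$.

Now take $z_1=z_{2n}=1$, and let $(z_{2k},z_{2k+1})$ be $(k^2,k^{-2})$ or $(k^{-2},k^2)$. The sum of $|z\rangle$ over these choices is proportional to
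\[
|v'\rangle=\prod_{k=1}^{n-1}(1+\kappa_kX_{2k})|v\rangle,\qquad\kappa_k=\frac2{k^2+k^{-2}} .
\]
Here $|v\rangle$ has dimers on the bonds $(2k,2k+1)$ and the state $|{\uparrow}\rangle+|{\downarrow}\rangle$ at both ends. In the $(\sigma,\tau)$ basis, $|v\rangle\propto|(+,+)\rangle+|(-,+)\rangle$. In the dual basis, $K$ and $|v\rangle$ are nonnegative, and a product of the $X_{2k}$ acts on $|v\rangle$ as the product of the signs $\tilde\sigma_k=\tau_kX_{2k}$. Hence $\langle v'|K|v'\rangle\le C_0\langle v|K|v\rangle$, where $C_0=\prod_{k\ge1}(1+\kappa_k)^2<\infty$.

Clearing the denominator in eq.~(\ref{twice}) and summing over $z$ and $z'$, we obtain
\[
\langle v|K\Pi_1|v\rangle\le\langle v'|K\Pi_1|v'\rangle\le C_0\Phi\langle v|K|v\rangle .
\]
Finally, $\tilde\tau_n|v\rangle=(\Pi_0-\Pi_1-\Pi_{-1})|v\rangle$, so eq.~(\ref{kg}) gives
\[
\frac{4\langle v|K\Pi_1|v\rangle}{\langle v|K|v\rangle}=1-\frac{1-p}{1+p}\ge p .
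\]
Thus $p\le4C_0\Phi$, and eq.~(\ref{up}) completes the proof. $\square$

-{\it Role of the cutoff}- Lemmas 1 and 2 hold for arbitrary positive couplings. The geometric growth enters through the condition
\begin{equation}
\langle\Omega|\tau_k\tau_l|\Omega\rangle\le\Lambda^{-|k-l|}\quad\text{for all }n,k,l .
\label{decay}
\end{equation}
We need not decide whether it holds, because $u$ tends to $1$ in either case. Volume growth was weighed against the decay of correlations in a similar way by Hutchcroft, for percolation.\cite{hutchcroft}

\medskip
\noindent{\bf Lemma 3.} {\it If eq.~(\ref{decay}) holds, then $G_{jk}(T)\le C(\Lambda^{j+k}T)^{-c}$.}
\medskip

{\it Proof.} Put $G_k=\langle\Omega|\tau_ke^{-T\omega}\tau_k|\Omega\rangle$ with $\omega=\omega_{2n}$. Extending the rectangle in time, (G) and the Schwarz inequality give $G_{jk}\le(G_jG_k)^{1/2}$. It remains to show $G_k\le C(q^kT)^{-c}$.

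For a configuration $s$, let $s^I$ be $s$ with $\tau$ flipped on the set $I$. We first show
\begin{equation}
\Omega(s^{\{l\}})\le C\,\Omega(s).
\label{fe}
\end{equation}
The bonds at site $l$ in eq.~(\ref{at}) are diagonal and have norm at most $Cq^l$. For $t=q^{1-l}$, removing them changes each element of $e^{-tH_{2n}}$ by a bounded factor. What remains is the tensor product of a fixed positive $4\times4$ matrix at $l$ and a nonnegative matrix on the other sites. Applying this comparison to $\Omega$ gives eq.~(\ref{fe}).

Let $\psi=e^{-T\omega}\tau_k\Omega$ and $F=\psi/\Omega$. Then $|F|\le1$ and $G_k=\mathbb E[\tau_kF]$, where $s$ has the distribution $\Omega^2$. The spectral theorem gives $\langle\psi|\omega|\psi\rangle\le1/T$, while
\[
\langle\psi|\omega|\psi\rangle=\tfrac12\sum_{s\ne s'}|\omega_{ss'}|\,\Omega(s)\Omega(s')[F(s)-F(s')]^2 .
\]
Keeping only the flips of $\tau_l$ and using eq.~(\ref{fe}), we get
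\begin{equation}
\mathbb E|F(s)-F(s^{\{l\}})|\le C(q^lT)^{-1/2}.
\label{grad}
\end{equation}

Let $I$ be the set of sites in the same time slice as $k$ that lie in its $\tau$-cluster. The pair $(s,I)$ takes finitely many values, so its law in the ground state can be defined by a subsequential limit. By (C), $(s,I)$ and $(s^I,I)$ have the same law. Therefore
\[
2G_k=\mathbb E\big[\tau_k\,(F(s)-F(s^I))\big].
\]
By eq.~(\ref{decay}), $I$ leaves the window $[k-\ell,k+\ell]$ with probability at most $C\Lambda^{-\ell}$. Otherwise we flip its sites one at a time. This bounds $|F(s)-F(s^I)|$ by the sum of all single-flip differences within the window, taken at all $s^{I'}$ with $I'$ in the window. By eq.~(\ref{fe}), the density of $s^{I'}$ relative to $\Omega^2$ is at most $C^{\ell+1}$. Equation (\ref{grad}) then gives
\[
G_k\le C\Lambda^{-\ell}+C^{\ell+1}(q^kT)^{-1/2}.
\]
For $q^kT\ge1$, choose $\ell$ to be the integer part of a small multiple of $\ln(q^kT)$. For $q^kT<1$, use $G_k\le1$. $\square$

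\medskip
\noindent{\bf Lemma 4.} {\it If eq.~(\ref{decay}) fails, then $1-u_n(T)\le Ce^{-cT}$ for all $n$.}
\medskip

{\it Proof.} Extend eq.~(\ref{at}) to all integer sites. The space-time model is invariant under time shifts and under $(l,t)\to(l+1,t/q)$. Subregions are always taken with free boundaries. By the hypothesis and (G), there are integers $m,D\ge1$ and a number $\rho>\Lambda^{-m}$ with the following property. The points $(l,t)$ and $(l+m,t)$ have $\tau$ correlation $\rho$ inside the rectangle
\begin{equation}
[l-D,l+m+D]\times[t-Dq^{-l},t+Dq^{-l}].
\label{rect}
\end{equation}

For a large integer $r$, put $L=rm+2D+2$, $A=D+2$ and $\delta=q^{-l-L}$. A {\it block} with root $(l,t)$ consists of three parts:
\begin{itemize}
\item the body $[l+1,l+L-1]\times[t-Aq^{-l},t+Aq^{-l}]$;
\item the segment $\{l\}\times[t,t+q^{-l}]$, with its bond to the body;
\item the segments $\{l+L\}\times[t_i-\delta,t_i]$, with their bonds to the body, where $t_i=t+3Ai\delta$ runs through $[t,t+q^{-l}]$.
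\end{itemize}
The points $(l+L,t_i)$ are its leaves. There are at least $q^L/3A$ of them.

Let $\theta_i$ be the $\tau$ correlation of the root and the $i$th leaf within the block. Apply (G) along the intermediate points $(l+1+D+jm,t_i)$, $0\le j\le r$. The $r$ middle steps have their rectangles (\ref{rect}) inside the body. The first and last steps have bounded size in local units, so they contribute a positive constant independent of $r$ and $i$. Thus $\theta_i\ge c\rho^r$, and
\[
\nu\equiv\sum_i\theta_i^2\ge c\,(\Lambda^m\rho)^{2r}.
\]
Fix $r$ so large that $\nu>1$ and $q^L\ge2$.

Start with a root on line $0$, attach a new block at every leaf, and repeat. Roots on a common line $l$ are at least $3Aq^{-l}$ apart. Hence the blocks meet only at roots, and the whole tree fits in a bounded time interval. By the two global flip symmetries, the spins at the roots form a Markov chain on the tree. The conditional mean of $\tau$ at the $i$th leaf is $\theta_i$ times $\tau$ at the root of its block.

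We now use the second-moment argument of Kesten and Stigum.\cite{KS} For a vertex $x$ of generation $j$, let $\theta_x$ be the product of the $\theta_i$ along its ancestry. Then $W_j=\nu^{-j}\sum_x\theta_x\tau_x$ is a martingale with $W_0=\tau_{\rm root}$. Distinct blocks are conditionally independent, so $\mathbb E(W_{j+1}-W_j)^2\le C\nu^{-j}$ and $\mathbb EW_j^2\le C$. Conditioning on generation $j$ and using the last statement of (G), we find
\[
1=\mathbb E[W_j\tau_{\rm root}]\le C\langle\tau_{\rm root}\rangle_+ .
\]
The subscript means that generation $j$ is fixed to $(+,+)$.

By self-duality, the same tree can be drawn in the dual model, within a duration $T_0$ independent of $n$. Choose $j$ with $jL\ge n$. Restore all missing couplings, fix the lines from $n$ onward to $(+,+)$, and make line $0$ rigid. By (G), $u_n(T_0)\ge c$.

For longer $T$, cut the lines $1,\dots,n-1$ at the multiples of $T_0$, which can only lower $u$. The pieces act in parallel between the two rigid lines. In each full piece, the relative spin $(+,+)$ has a probability exceeding that of each other value by at least $u_n(T_0)/2$. These probabilities multiply, so $1-u_n(T)\le4(1-c/2)^{\lfloor T/T_0\rfloor}$. $\square$

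If eq.~(\ref{decay}) holds, Lemmas 2 and 3 give $1-u_n(T)\le CT^{-c}$, because $\sum_kk^2\Lambda^{-ck}<\infty$. Otherwise Lemma 4 applies. In both cases, Lemma 1 yields
\begin{equation}
\lim_{\beta\to\infty}\ \sup_n\Theta_{2n}(\beta)=1 .
\label{uniform}
\end{equation}

-{\it Fixed point}- We now prove (a). The spectrum of one bond has width $1$, so the min-max principle applied to eq.~(\ref{step}) gives
\begin{equation}
|e_i(N+1)-\Lambda e_{\lfloor i/2\rfloor}(N)|\le1 .
\label{weyl}
\end{equation}
Hence each $e_i(N)$ is bounded in $N$, and $\Theta_{N+1}(\beta)\le2e^\beta\Theta_N(\Lambda\beta)$. With eq.~(\ref{uniform}), this bounds $\Theta_N(\beta)$ uniformly in $N$ for every $\beta>0$. It follows that
\begin{equation}
e^{-\beta e_i(N)}\le\Big[\frac{\Theta_N(\beta/2)}{i+1}\Big]^2\le\frac{C_\beta}{(i+1)^2}.
\label{dom}
\end{equation}

Let $Z_N(\beta)={\rm Tr}\,e^{-\beta H_N}$. Multiply the first bond of eq.~(\ref{at}) by $\lambda\in[0,1]$. At $\lambda=0$ the partition function is $Z_2(\beta)Z_{2n-2}(q\beta)$. Its logarithmic derivative in $\lambda$ lies in $[0,C\beta]$, and by (G) it is nondecreasing in $n$. (A similar monotonicity gives the even and odd ground states of uniform antiferromagnetic chains.\cite{AN}) Therefore $\ln[Z_{2n}(\beta)/Z_{2n-2}(q\beta)]$ is monotone and bounded in $n$. So is its slope at $\beta=\infty$, which is $qE_{2n-2}-E_{2n}$.

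It follows that $\Theta_{2n}(\beta)/\Theta_{2n-2j}(q^j\beta)$ converges as $n\to\infty$ for each $j$. By eq.~(\ref{uniform}), the denominator tends to $1$ as $j\to\infty$, uniformly in $n$. Thus $\Theta_{2n}(\beta)$ converges for all $\beta>0$. By eq.~(\ref{dom}), every subsequential limit of the levels has this limit as its partition function. A partition function determines its levels, so $e_i^+$ exists, and it tends to infinity with $i$.

Next, write the edge spin in the eigenbasis of $\omega_{2n}$, and pad the matrices with zeros. The commutator $[\omega_N,S_1^\alpha]$ is uniformly bounded, so
\[
\sum_i(e_i-e_{i'})^2|(S_1^\alpha)_{ii'}|^2\le C .
\]
By eq.~(\ref{dom}), the matrices therefore converge strongly along subsequences, and the limits obey the spin algebra.

To compare these limits, consider the trace of a product of factors $e^{-t\omega_{2n}}$, $X_1=\tau_1$ and $Y_1=\sigma_1\tilde\tau_n$. It vanishes by symmetry if the number of factors $Y_1$ is odd. Otherwise the factors $\tilde\tau_n$ cancel. The trace is then $\pm\Theta_{2n}$ times a correlation function, which is monotone in $n$ by (G). So all such traces converge along the full sequence.

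Two finite sets of Hermitian matrices with equal traces of all words are unitarily equivalent.\cite{specht} We apply this to the spectral projections and the spin components, compressed below each finite energy. The unitaries commuting with the limiting $\omega$ form a compact group. Hence any two subsequential limits are related by such a unitary. Rotating the basis within the limiting degenerate levels then makes the full sequence converge.

Finally, $e^{-\beta\omega_{2n}}$ converges in trace norm by eq.~(\ref{dom}). The Dyson series in the added bond shows that the heat kernel of the operator (\ref{step}), without $\epsilon$, also converges in trace norm. Its eigenvalues and spectral projections therefore converge. The odd chains thus tend to the image of the even limit. One more step returns the even limit, which proves (a).

-{\it Structure of the spectrum}- Equation (\ref{uniform}) gives $e_1^+>0$. For the rest of (b), let $\mu_M(N)$ be the lowest energy in the sector $M$ minus that in the sector $M-1$. We need two inequalities at finite $N$.

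The first states that the gap within the sector $M$ is at least
\begin{equation}
\gamma=\tfrac12(\mu_{M+1}-\mu_M)\ge0 .
\label{neutral}
\end{equation}
Let $K=e^{-TH_N}$ and $z_j>0$. Give a pair $(I,I')$ of up-spin sets the weight $K_{II'}z^Iz^{I'}e^{T\lambda|I|}$. After the variables are rescaled, the generating polynomial of $I$ and the complement of $I'$ is $K$ applied to $\prod_j(z_j+z_j')$. It is therefore stable.

Consequently, the law of $|I|$ has a real-rooted generating function and is log-concave. Letting $T\to\infty$ shows that $\mu_M$ is nondecreasing in $M$, as in ref.~\citen{wei}. Stability also implies pairwise negative correlations.\cite{branden} So the events $i\in I$ and $j\in I'$ have nonnegative covariance for all $i,j$. These covariances sum to the variance of $|I|$.

Suppose $\gamma>0$, and choose $\lambda=(\mu_M+\mu_{M+1})/2$. As $T\to\infty$, the sectors other than $M$ have probability $O(e^{-\gamma T})$. Each covariance is then $O(e^{-\gamma T})$, also after conditioning on the sector $M$. Let $\psi_a$ be real orthonormal eigenvectors in that sector, with energies $\varepsilon_0<\varepsilon_1\le\cdots$. For $j=i$, the conditional covariance is
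\[
\frac{\sum_{a<b}e^{-T(\varepsilon_a+\varepsilon_b)}z_i^2\,(\psi_a\partial_i\psi_b-\psi_b\partial_i\psi_a)^2}{\big(\sum_ae^{-T\varepsilon_a}\psi_a(z)^2\big)^2}.
\]
Choose $z$ and $i$ such that $\partial_i(\psi_1/\psi_0)\ne0$. This expression is then at least a positive multiple of $e^{-T(\varepsilon_1-\varepsilon_0)}$. Hence $\varepsilon_1-\varepsilon_0\ge\gamma$.

The second inequality is
\begin{equation}
\mu_{M+1/2}(N+1)\ge\Lambda\mu_M(N).
\label{mu}
\end{equation}
It follows from the known monotonicity of six-vertex heights,\cite{DKMO} which we recall. Put $\eta_j=2\sum_{i\le j}S_i^z$. Up to a constant, a gate that takes $\eta_j$ to $\eta_j'$ has the weight
\[
\exp[-J_1(\eta_{j+1}-\eta_{j-1})^2-J_2(\eta_j-\eta_j')^2],
\]
with $J_1,J_2\ge0$ for $\Delta\ge0$. The total weight is log-supermodular, and it remains so when a field term $\lambda S_1^z$ is added. By Holley's inequality,\cite{holley} raising $\eta_N=2M$ does not lower $\langle\eta_1\rangle=2\langle S_1^z\rangle$. The Hellmann-Feynman theorem then shows that $\mu_M$ is nondecreasing in $\lambda$.

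Now send $\lambda\to-\infty$ in $H_{N+1}+\lambda S_1^z$. The edge spin freezes upward, and leaves $\Lambda H_N$ with a field term $\frac\Delta2S^z$ on its own edge spin. Then lower this field to zero. Neither operation raises $\mu$, which proves eq.~(\ref{mu}).

For even $N$, spin reversal gives $\mu_0=-\mu_1$. Equation (\ref{neutral}) then implies $e_1(N)=e_2(N)=\mu_1(N)$. This is the decay rate in $T$ of $\langle\Omega|\tau_1e^{-T\omega}\tau_1|\Omega\rangle$, since $X_1\Omega$ overlaps the lowest state with $M=1$. By (G), the rate is nonincreasing in $N$. For the odd length $N+1$ we have $\mu_{1/2}=0$. Equations (\ref{neutral}) and (\ref{mu}) give a ground-state doublet and $e_2(N+1)\ge\Lambda e_1(N)/2$. This proves (b).

For (c), define
\begin{equation}
\varphi_\pm(x)=\lim_{k\to\infty}\Lambda^{-k}e^{\pm(-1)^k}_{\lfloor2^kx\rfloor}.
\end{equation}
By eq.~(\ref{weyl}), the terms $k$ and $k+1$ differ by at most $\Lambda^{-k-1}$. The limit therefore exists and satisfies eq.~(\ref{growth}). Monotonicity and $\varphi_\mp(2x)=\Lambda\varphi_\pm(x)$ follow from the definition. Since $e_i^\pm\to\infty$, the functions are positive for large $x$, and by scaling for all $x$. They thus lie between positive multiples of $x^{\log_2\Lambda}$. This completes the proof of the theorem.

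In summary, the fixed point observed in ref.~\citen{okunishi} exists for every $\Lambda>1$ and $0\le\Delta\le1$, as one member of a gapped two-cycle. The proof also shows that the distortion by the cutoff is unavoidable. The conformal tower consists of the levels $M^2/2\xi^2+k$, where $\xi$ is the dressed charge and the multiplicity is the partition number of $k$. Its level count grows faster than any power, so by (c) no fixed-point spectrum is proportional to the whole tower.

Equation (\ref{mu}) locates a point by which the agreement must end. The tower has $\mu_M\propto2M-1$, whereas $\mu_{M+1}(N+2)\ge\Lambda^2\mu_M(N)$. The tower values therefore cannot hold at both $M$ and $M+1$ once $2M-1>2/(\Lambda^2-1)$.

We have not proved that the levels divided by $\ln\Lambda$ approach a multiple of the tower as $\Lambda\to1$, which the numerical results of ref.~\citen{okunishi} indicate. The argument gives no explicit lower bound on $e_1^+$ and no rate of convergence in $N$. It also does not estimate the error made by retaining finitely many states.

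We close with a remark on the range of $\Delta$. For $\Delta<0$, the four-spin coupling is antiferromagnetic and (G) is lost. For the gapful chain with $\Delta>1$, (G) survives, but both the expansion (C) and the stability of the gate fail in the form used here. The missing ingredient in that case is a uniform bound on the partition function.

\end{document}
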